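\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\roman*)}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BSU}{\mathrm{BSU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[The homology of the theta subgroup]{The homology of the theta subgroup in low genus and in high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second homology of the group of integral symplectic matrices that preserve a quadratic refinement, in every genus and for both Arf invariants. For the theta subgroup it is infinite cyclic exactly when the genus is at least five. We also compute the stable integral homology in all degrees, away from the irregular primes.
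\end{abstract}

\maketitle

\section{Introduction}

The standard symplectic form $\lambda$ on $\Z^{2g}$ has, up to isomorphism, two quadratic refinements $q\colon\Z^{2g}\to\Z/2$. Their stabilisers in $\Sp_{2g}(\Z)$ are the \emph{theta subgroup} $\Sp^q_{2g}(\Z)$ for Arf invariant $0$ and a group $\Sp^a_{2g}(\Z)$ for Arf invariant $1$. The former gives rise to the hermitian $K$-groups
\[\KSp^q_*(\Z)=\pi_*\BSp^q_\infty(\Z)^+\quad\text{for }*>0.\]
Using moduli spaces of manifolds, Krannich and Kupers \cite{KK} showed that $\oH_1(\Sp^q_{2g}(\Z))\cong\Z/4$ for $g\ge5$, and that Meyer's signature divided by $8$ is an isomorphism $\oH_2(\Sp^q_{2g}(\Z))\cong\Z$ for $g\ge7$. They deduced that the Hurewicz map out of $\KSp^q_*(\Z)$ is an isomorphism for $*\le2$.

The groups $\KSp_*^q(\Z)$ have since been calculated in higher degrees \cite{CDH,HS}, and the first homology is known in every genus \cite{Endres,JM,Sierra}. This note concerns the remaining homology groups. Our first result removes the hypothesis on the genus.

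\begin{bigthm}\label{A}
The second integral homology groups are as follows.
\[
\begin{array}{c|ccccc}
g&1&2&3&4&\ge5\\\hline
\oH_2(\Sp^q_{2g}(\Z))&\Z/2&\Z\oplus(\Z/2)^2&\Z\oplus(\Z/2)^2&\Z\oplus\Z/2&\Z\\
\oH_2(\Sp^a_{2g}(\Z))&0&\Z\oplus\Z/2&\Z\oplus\Z/2&\Z&\Z
\end{array}
\]
For $g\ge2$, the map $\sgn/8$ identifies the torsion free quotient with $\Z$. In particular, $\sgn/8\colon\oH_2(\Sp^q_{2g}(\Z))\to\Z$ is an isomorphism if and only if $g\ge5$.
\end{bigthm}

Our second result removes the restriction on the degree. Let $\mathsf P(d)$, $\mathsf D(d,m)$, and $\mathsf S$ be chain complexes of free abelian groups with $\oH_0=\Z$ whose other nonzero homology groups are
\[\oH_{kd}(\mathsf P(d))=\Z,\qquad\oH_{kd-1}(\mathsf D(d,m))=\Z/m,\qquad\oH_{4k}(\mathsf S)=\Z/N_k\qquad(k\ge1),\]
where $N_k$ is the largest power of $2$ dividing $2k$. Let $m_n$ be the denominator of the Bernoulli quotient $B_{2n}/4n$, doubled if $n\in\{2,4,8,\ldots\}$, so that $(m_n)=(24,480,504,960,\ldots)$. Set
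\[\mathsf C=\mathsf D(2,4)\otimes\mathsf S\otimes\bigotimes_{n\ge1}\Big(\mathsf P(4n-2)\otimes\mathsf D(4n,m_n)\otimes\mathsf D(2^{n+1}+2,2)\Big).\]

\begin{bigthm}\label{B}\
\begin{enumerate}
\item There is an isomorphism $\oH_*(\Sp^q_\infty(\Z))\cong\oH_*(\mathsf C)$ for $*\le21$, and in all degrees after inverting the irregular primes. In particular, it holds $2$-locally in all degrees. For example,
\[\oH_3\cong(\Z/4)^2\oplus\Z/24,\quad\oH_4\cong\Z\oplus\Z/2\oplus\Z/4,\quad\oH_5\cong(\Z/2)^2\oplus(\Z/4)^4\oplus\Z/24.\]
\item The Hurewicz map $\KSp^q_*(\Z)\to\oH_*(\Sp^q_\infty(\Z))$ is split injective for $1\le *\le4$ and vanishes on $\KSp^q_5(\Z)\cong\Z/2$. It is not surjective for any $*\ge3$.
\end{enumerate}
\end{bigthm}

\begin{nrem}\
\begin{enumerate}
\item Sierra's stability theorem \cite[Thm\,B]{Sierra} shows that $\oH_d(\Sp^q_{2g}(\Z))$ is stable for $g\ge2d+3$. For $d=2$ it gives $g\ge7$, or $g\ge6$ after inverting $2$. Our proof of Theorem~\ref{A} uses neither this nor \cite{KK}. It rests on a presentation by transvections (Proposition~\ref{presentation}).
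\item Hebestreit, Land, and Nikolaus have announced a computation of the stable cohomology of symplectic and orthogonal groups over $\Z$ at regular primes, including $2$, and they also consider the quadratic variants \cite{Heb}. A sample of their mod $2$ results appears in \cite{HS}. The idea of passing through the homotopy type of the Grothendieck--Witt space is theirs. We know of no written account of their computation, and claim no priority for the mod $p$ consequences of Theorem~\ref{B}. Its point is the closed integral formula.
\item At an irregular prime the groups $\mathrm K_{4n-2}(\Z)$ contribute further torsion, starting with $\mathrm K_{22}(\Z)\cong\Z/691$. This contribution is the same as for $\Sp_\infty(\Z)$, and we do not determine it.
\end{enumerate}
\end{nrem}

\section{The unstable computation}

\subsection{Groups generated by conjugacy classes}
Let $\Gamma$ be a group generated by a union $\mathcal T$ of $n$ conjugacy classes. Let $\tilde\Gamma$ be the group with generators $\tilde s$ for $s\in\mathcal T$ and relations $\tilde r\tilde s\tilde r^{-1}=\widetilde{rsr^{-1}}$. An element of $\tilde\Gamma$ conjugates the generators as its image in $\Gamma$ conjugates $\mathcal T$, so the kernel $R(\Gamma)$ of $\tilde\Gamma\to\Gamma$ is central. We call the abelianisation $\ell\colon\tilde\Gamma\to\Z^n$ the \emph{length}.

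Commuting elements $x,y\in\Gamma$ define a torus class $\{x,y\}\in\oH_2(\Gamma)$. This symbol is alternating and conjugation invariant, and $\{x,-\}$ is a homomorphism on the centraliser of $x$. A central extension evaluates on $\{x,y\}$ as the commutator of lifts. Let $A(\Gamma)$ be the subgroup generated by the classes $\{s,x\}$ with $s\in\mathcal T$. The next lemma is familiar from the theory of Hurwitz spaces (cf.\,\cite{Wood}).

\begin{lem}\label{sequence}
There is an exact sequence
\[0\to A(\Gamma)\to\oH_2(\Gamma)\to R(\Gamma)\xrightarrow{\ \ell\ }\Z^n\to\oH_1(\Gamma)\to0.\]
\end{lem}
\begin{proof}
By the five-term sequence it suffices to identify $A(\Gamma)$ with the image of $\oH_2(\tilde\Gamma)$. If $x$ centralises $s$, its lifts centralise $\tilde s$, which gives one inclusion. Conversely, a homomorphism $\chi\colon\oH_2(\Gamma)\to\mathbf Q/\Z$ that kills $A(\Gamma)$ classifies a central extension in which $\mathcal T$ can be lifted equivariantly. This extension splits over $\tilde\Gamma$, so $\chi$ kills the image of $\oH_2(\tilde\Gamma)$.
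\end{proof}

For us, $\Gamma$ lies in $\Sp_{2g}(\Z)$ and $\mathcal T$ consists of unipotent elements. Lifting these along their one-parameter subgroups to the universal cover of $\Sp_{2g}(\R)$ defines a \emph{winding number} $\omega\colon R(\Gamma)\to\Z$. By Meyer's work, $\sgn=\pm4\omega$ on $\oH_2(\Gamma)$ (see \cite{Meyer} and \cite[Sect.\,1]{BCRR}).

\subsection{Transvections}
Fix a refinement $q$ on $L=\Z^{2g}$ of Arf invariant $\epsilon$, and let $G$ be its stabiliser. We call $(g,\epsilon)$ the \emph{type}. Let $\Delta$ be the set of primitive vectors $v$ with $q(v)=1$. These are the primitive vectors whose transvection $T_v(x)=x+\lambda(v,x)v$ lies in $G$. A \emph{frame} is an ordered basis of an isotropic summand.

\begin{lem}\label{witt}
The group $G$ acts transitively on frames with prescribed values of $q$.
\end{lem}
\begin{proof}
The group $\Sp(L)$ is transitive on frames of a given length, and the stabiliser of a frame surjects onto that of its reduction mod $2$. The claim thus follows from Witt's extension theorem for $(L/2,q)$.
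\end{proof}

For $g\ge2$ there are also pairs $v,b\in\Delta$ with $\lambda(v,b)=1$. They form one orbit, since their orthogonal complement has type $(g-1,\epsilon+1)$.

Call an isotropic summand $I$ \emph{admissible} if $q|_I\ne0$ and its rank is at most $2$ and less than $g$. Write $P_I\le G$ for its pointwise stabiliser, and $\Delta_I$ for the set of $a\in\Delta\cap I^\perp$ whose image $\bar a$ in $I^\perp/I$ is primitive. For $I=\langle v\rangle$ we write $P_v$ and $\Delta_v$.

\begin{lem}\label{stabiliser}
Let $I$ be admissible, with basis $v$ or $v,w$, where $q(v)=1$ and $q(w)=0$. Then $P_I$ is generated by the $T_a$ with $a\in\Delta_I$, together with $T_v$, respectively $T_v,T_{v+w},T_{v-w}$. The $T_a$ alone generate a group that is transitive on $\Delta_I$.
\end{lem}
\begin{proof}
Every primitive vector of $V=I^\perp/I$ lifts to $\Delta_I$, so the images of the $T_a$ generate $\Sp(V)$. An element of $P_I$ that is trivial on $V$ acts on $I^\perp$ by $y\mapsto y+\varphi(\bar y)$ with $\varphi\in\mathrm{Hom}(V,\ker q|_I)$. The elements $T_{a+i}T_a^{-1}$ with $i\in\ker q|_I$ realise $\varphi=\lambda(\bar a,-)i$, and these maps generate.

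The symplectic automorphisms fixing $I^\perp$ form the group of symmetric tensors in $I\otimes I$, with $T_x$ corresponding to $x\otimes x$. In rank one it is generated by $T_v$. In rank two, $T_v$ and $T_{v\pm w}$ generate a subgroup of index two, which is the intersection with $G$ because $T_w\notin G$. These last generators fix $\Delta_I$ pointwise, so the final claim follows from Lemma~\ref{witt}.
\end{proof}

Let $\mathcal C$ be the simplicial complex on $\Delta/\pm1$ whose simplices are the finite sets of pairwise orthogonal vertices. The second part of the next lemma is known (cf.\,\cite{Janssen}).

\begin{lem}\label{connected}
For $g\ge3$, the complex $\mathcal C$ is simply connected, and $G$ is generated by the conjugacy class $\{T_v\mid v\in\Delta\}$.
\end{lem}
\begin{proof}
Let $L'$ be a summand of rank $2h$ on which $\lambda$ is nondegenerate mod $2$. We claim:
\begin{equation}\label{neighbour}
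\text{any $h$ vectors of $\Delta\cap L'$ are orthogonal to a common vector of $\Delta\cap L'$.}
\end{equation}
Indeed, their orthogonal complement in $L'$ is a summand of rank at least $h$. If $q$ vanished on it, its reduction would be a Lagrangian of $L'/2$. It would then contain the reductions of the given vectors, on which $q=1$. In particular, $\mathcal C$ is connected.

Next we show that the full subcomplex $\mathcal C(o,x)$ on the vertices orthogonal to $o,x\in\Delta$ is connected. The summand $\{o,x\}^\perp$ has rank greater than $g$, so it contains $b,b'$ with $\lambda(b,b')$ odd. Applying \eqref{neighbour} to $\{b,b'\}^\perp$ gives $z\in\Delta$ orthogonal to $o,x,b,b'$. For a vertex $y$ of $\mathcal C(o,x)$, the reduction of $y^\perp\cap\langle b,b',z\rangle$ has dimension at least two. The form $q$ cannot vanish on it, since every isotropic plane in $\langle b,b',z\rangle/2$ contains $z$. This yields a vertex of $\mathcal C(o,x)$ orthogonal to $y$ and $z$.

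Now fix $o$ and an edge loop $(x_i)$. By \eqref{neighbour}, choose $y_i$ orthogonal to $o,x_i,x_{i+1}$, and join $y_{i-1}$ to $y_i$ in $\mathcal C(o,x_i)$. This path lies in the star of $x_i$. So the loop is homotopic to the concatenation of these paths, which lies in the star of $o$.

Finally, by Lemma~\ref{stabiliser} the group generated by the transvections contains $P_z$, and $\Delta_z$ lies in one of its orbits. The sets $\Delta_z$ cover $\Delta$, and those of adjacent vertices meet. The group is therefore transitive on $\Delta$, and hence equals $G$.
\end{proof}

We shall twice use the following fact about spin groups. Two commuting involutions in $\mathrm{SO}(n)$ have anticommuting lifts if their $(-1)$-eigenspaces meet in odd dimension.

\begin{lem}\label{tori}
For $g\ge2$, the classes $\{T_v,x\}\in\oH_2(G)$ with $v\in\Delta$ are multiples of $\tau=\{T_v,T_a\}$, where $a\in\Delta_v$. We have $2\tau=0$, and $\tau=0$ for $g\ge4$. For $g=2,3$, some homomorphism $\oH_2(\Sp_{2g}(\Z))\to\Z/2$ is nonzero on $\tau$.
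\end{lem}
\begin{proof}
By Lemma~\ref{witt}, $\tau$ is independent of the frame $(v,a)$, so $\tau=-\tau$. The centraliser of $T_v$ is generated by $P_v$ and $(T_vT_b)^3$, where $b\in\Delta$ and $\lambda(v,b)=1$. The class $\{T_v,(T_vT_b)^3\}$ comes from $\oH_2(\mathrm{SL}_2(\Z))=0$, so the first claim follows from Lemma~\ref{stabiliser}.

For $g\ge4$, take a frame $(v,w_1,w_2,w_3)$ with $q(w_i)=0$. As $x\mapsto x\otimes x$ is quadratic, the alternating product of the transvections along the eight vectors $v+\sum_{i\in J}w_i$ is trivial. Applying $\{T_v,-\}$ gives $\tau=0$.

For $g\le3$, map to $\Sp_6(\F_2)\cong W(E_7)\cap\mathrm{SO}(7)$. The elements $T_v,T_a$ become the negatives of reflections in orthogonal roots, so their lifts to $\mathrm{Spin}(7)$ anticommute.
\end{proof}

\subsection{Four relations}\label{relations}
Let $g\ge3$, and write $t_v=t_{-v}\in\tilde G$ for the generator over $T_v$. Generators along orthogonal vectors commute. Call a frame $(v,w_1,\ldots,w_k)$ \emph{adapted} if $q(v)=1$ and $q(w_i)=0$. Such a frame defines a function $\phi(w)=t_{v+w}$ on $\langle w_1,\ldots,w_k\rangle$, with differences $\partial_i\phi(w)=\phi(w+w_i)\phi(w)^{-1}$. For $b\in\Delta$ with $\lambda(v,b)=1$ and $a\in\Delta_v$, set
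\[\alpha=(t_vt_b)^6,\quad\beta=t_v^8\,t_a^2\,t_{a+2v}^{-1}\,t_{a-2v}^{-1},\quad\delta=\partial_1^2\partial_2\phi(0),\quad\kappa=\partial_1\partial_2\partial_3\phi(0),\]
with $\kappa=1$ if $g=3$. These elements lie in $R(G)$. The first is the usual relation in $\mathrm{SL}_2(\Z)$, of winding number $\pm1$. The others are identities between symmetric tensors on an isotropic subspace, so they have winding number $0$. Their lengths are $12,8,0,0$. Being central, they are independent of all choices by transitivity.

\begin{lem}\label{orders}
The element $\delta$ has order two in type $(3,0)$ and is otherwise trivial. The element $\kappa$ has order two in type $(4,0)$ and is otherwise trivial.
\end{lem}
\begin{proof}
Put $s(a)=t_{a+2w_1}t_{a+w_1}^{-2}t_a$. By definition,
\begin{equation}\label{difference}
s(b)=\delta\,s(a)\quad\text{for every frame $(w_1,a,b)$ with $a,b\in\Delta$}.
\end{equation}
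Exchanging $a$ and $b$ gives $\delta^2=1$.

Unless the type is $(3,0)$, the complement of a plane of type $(1,0)$ containing $w_1$ has an orthogonal summand of type $(2,1)$. Such a summand has a basis $a_1,\ldots,a_4\in\Delta$ with $\lambda(a_i,a_{i+1})=1$ and $\lambda(a_i,a_j)=0$ for $|i-j|>1$. Put $a_5=-(a_1+\dots+a_4)\in\Delta$. The pairs $(a_i,a_{i+2})$, indexed mod $5$, are frames, so $\delta^5=1$ and $\delta=1$. The same argument applies to $\kappa$, using $t_{a+w_1+w_2}t_{a+w_1}^{-1}t_{a+w_2}^{-1}t_a$ in place of $s(a)$ and a complement of type $(g-2,\epsilon)$.

For nontriviality we use the real Clifford group (cf.\,\cite{NRS,BCRR}). Let $\epsilon=0$ and write $v=(m,n)\in\Z^g\times\Z^g$, so that $q(v)=m\cdot n$ and $\lambda(v,v')=m\cdot n'-m'\cdot n$. On the complex vector space with basis $[x]$, $x\in\F_2^g$, define
\[D_v[x]=i^{m\cdot n}(-1)^{m\cdot x}[x+n].\]
Then $D_vD_{v'}=i^{\lambda(v,v')}D_{v+v'}$ and $D_{2v}=1$. For $v\in\Delta$, the matrix $\gamma_v=-iD_v$ is real and skew with square $-1$. Conjugation by $\exp(\frac\pi4\gamma_v)$ fixes $D_y$ if $\lambda(v,y)$ is even, and sends it to $\gamma_vD_y$ otherwise. In both cases the result is $D_{T_vy}$. Taking exponentials in the spin group therefore defines a homomorphism
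\[\rho\colon\tilde G\to\mathrm{Spin}(2^g),\qquad t_v\mapsto\exp(\tfrac\pi4\gamma_v).\]

For an adapted frame we have $\gamma_{v+w}=\gamma_vD_w$. The $D_w$ are commuting real involutions, traceless unless $w\in2L$. So the projection $\Pi$ onto the joint $(-1)$-eigenspace of $D_{w_1},\ldots,D_{w_k}$ has rank $2^{g-k}$. Since $\partial_j$ multiplies the exponent by $D_{w_j}-1$, the elements $\delta$ (with $k=2$) and $\kappa$ (with $k=3$) map to $\exp(-2\pi\gamma_v\Pi)$. For $k=g-1$ this is a full turn in one plane, which is nontrivial in the spin group.
\end{proof}

\subsection{A presentation}
We first record what we need about $\Sp_{2h}(\Z)$, generated by the transvections along all primitive vectors. For a frame $(x,y)$ or $(x,y,z)$, put
\[\mu=t_{x+y}t_{x-y}t_x^{-2}t_y^{-2}\ \ (h=2),\qquad\mu=t_{x+y+z}t_xt_yt_z(t_{x+y}t_{x+z}t_{y+z})^{-1}\ \ (h\ge3).\]

\begin{lem}\label{symplectic}
For $h\ge2$, the group $R(\Sp_{2h}(\Z))$ is generated by $\alpha$ and $\mu$.
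\end{lem}
\begin{proof}
The group $\oH_1(\Sp_{2h}(\Z))$ is $\Z/2$ for $h=2$ and zero for $h\ge3$. The group $\oH_2(\Sp_{2h}(\Z))$ is $\Z\oplus\Z/2$ for $h=2,3$ and $\Z$ for $h\ge4$ (see \cite[Sect.\,6 and Appendix]{BCRR}). By Lemma~\ref{tori} its torsion is generated by $\tau$. So Lemma~\ref{sequence} shows that, on $R(\Sp_{2h}(\Z))$, the length has cyclic kernel and its image is generated by $\ell(\mu)$. The kernel contains an element $\alpha\mu^k$, which generates it because its winding number is $\pm1$.
\end{proof}

\begin{prop}\label{presentation}
For $g\ge3$, the group $R(G)$ is generated by $\alpha,\beta,\delta,\kappa$.
\end{prop}
\begin{proof}
Let $\hat G$ be the quotient of $\tilde G$ by these elements, and let $\hat R=\ker(\hat G\to G)$. In $\hat G$, \emph{all third differences of $\phi$ vanish}, for every adapted frame. By changing $v$ it suffices to check this at $0$, and only $\partial_1^3\phi(0)=s(v+w_1)s(v)^{-1}$ is in question. Extend $(w_1,v)$ to a frame by some $b\in\Delta$. Then \eqref{difference} gives $s(v+w_1)=s(b)=s(v)$.

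\smallskip
\emph{Step 1: the subgroup $\hat P_v\le\hat G$ generated by $t_v$ and the $t_a$ with $a\in\Delta_v$ maps isomorphically to $P_v$.}

The map is onto by Lemma~\ref{stabiliser}. Put $V=v^\perp/v$ and $Q=\hat P_v/\langle t_v\rangle$. Since $T_v$ has infinite order, it suffices to show that $Q$ acts faithfully on $v^\perp$.

For primitive $x\in V$, choose a lift $a\in\Delta_v$ and set $u(x)=t_{a+2v}t_a^{-1}\in Q$. Two lifts differ by a multiple of $2v$, so this is well defined by the relation $\beta$, and
\[t_{a+2kv}=u(\bar a)^kt_a\quad\text{for }k\in\Z.\]
The element $u(x)$ acts on $v^\perp$ by $y\mapsto y+2\lambda(x,\bar y)v$, hence trivially on $V$. As $u$ is $Q$-equivariant, its values generate an abelian normal subgroup $N$. We claim that
\begin{align}
u(T_xy)&=u(y)u(x)^{\lambda(x,y)}&&\text{for all primitive }x,y,\label{u1}\\
u(x+y)&=u(x)u(y)&&\text{for every frame }(x,y).\label{u2}
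\end{align}
For \eqref{u1}, lift $x$ to $a$ and rearrange $u(y)t_au(y)^{-1}=t_{a+2\lambda(y,x)v}=u(x)^{\lambda(y,x)}t_a$. For \eqref{u2}, lift to an adapted frame $(v,w_1,w_2)$. Then $u(\bar w)=\phi(w)\phi(-w)^{-1}$, and this is additive in $w$ because the third differences of $\phi$ vanish.

Let $u'\colon V\to N$ be the homomorphism that agrees with $u$ on a symplectic basis $x_i,y_i$. The set of primitive vectors on which $u=u'$ contains $x_i-x_{i+1}$ by \eqref{u2}. By \eqref{u1} it is stable under $T_x^{\pm1}$ for each of its elements $x$. The transvections along $x_i$, $y_i$, and $x_i-x_{i+1}$ generate $\Sp(V)$, so $u=u'$ on all primitive vectors. Thus $u'$ is onto, and the formula for the action shows that $N$ acts faithfully on $v^\perp$.

In $Q/N$ the element $t_a$ depends only on $\pm\bar a$, so there is a surjection $\widetilde{\Sp(V)}\to Q/N$ over $\Sp(V)$. It kills $\alpha$. It also kills $\mu$, which maps to $\partial_1^2\partial_2\phi(-w_1)$ or to $\partial_1\partial_2\partial_3\phi(0)$. Lemma~\ref{symplectic} gives $Q/N\cong\Sp(V)$, which completes this step.

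\smallskip
\emph{Step 2: torsors on $\mathcal C$.}

By Step 1, the map $\hat G/\hat P_v\to G/P_v=\Delta$ is a principal $\hat R$-bundle, and points over $a$ have stabiliser $\hat P_a$. For admissible $I$, let $\mathcal F_I$ be the set of sections over $\Delta_I$ that commute with all $t_b$, $b\in\Delta_I$. If $\mathcal F_I$ is nonempty, then by Lemma~\ref{stabiliser} evaluation identifies it with the fibre over any $a\in\Delta_I$.

To see that $\mathcal F_z=\mathcal F_{\langle z\rangle}$ is nonempty, we must show that the stabiliser in $\hat P_z$ of $a\in\Delta_z$ lies in $\hat P_a$. By Step 1 and Lemma~\ref{stabiliser}, this stabiliser is generated by $t_z$, $t_a$, $t_{2z-a}$, and the $t_b$ with $b\in\Delta_{\langle z,a\rangle}$. Only $t_{2z-a}$ is not visibly in $\hat P_a$. The vanishing third difference for the adapted frame $(z,a-z)$ expresses it in terms of $t_z,t_a,t_{2a-z}\in\hat P_a$.

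For $z\in I\cap\Delta$, restriction is now an isomorphism $\mathcal F_z\to\mathcal F_I$ of $\hat R$-torsors. Each edge $\{z,z'\}$ of $\mathcal C$ lies in a unique admissible $I$, and so gives an isomorphism $\mathcal F_z\cong\mathcal F_{z'}$. These isomorphisms are compatible with the action of $\hat G$.

\smallskip
\emph{Step 3: the holonomy around each triangle $\{z_1,z_2,z_3\}$ is trivial.}

This is clear if the $z_i$ are linearly dependent. Otherwise we induct on the index $d$ of their span in its saturation $J$, in the manner of \cite{AR}. If $d=1$, then $z_1+z_2+z_3$ lies in $\Delta_{\langle z_i,z_j\rangle}$ for all three pairs. Evaluation at this vector identifies all the torsors compatibly.

If $d>1$, choose $0\ne z=\sum c_iz_i\in J$ with $0\le c_i<1$, say with $c_1>0$. Replace $z$ by $z-z_1$ if $q(z)=0$, and then divide by the content. This gives $z\in\Delta$ with all $|c_i|<1$. The other three faces of the simplex $\{z,z_1,z_2,z_3\}$ are dependent or have index $|c_i|d<d$, so the claim follows.

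\smallskip
As $\mathcal C$ is simply connected, the compatible families in $\prod_z\mathcal F_z$ form an $\hat R$-torsor. The action of $\hat G$ on it is a homomorphism $\hat G\to\hat R$ which is the identity on $\hat R$. But $t_b$ acts trivially on $\mathcal F_z$ when $b\in\Delta_z$, so this homomorphism kills every generator. Hence $\hat R$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} for $g\ge3$]
The map $(\ell,\omega)$ sends $\alpha$ to $(12,\pm1)$, sends $\beta$ to $(8,0)$, and kills $\delta$ and $\kappa$. Lemma~\ref{sequence} thus shows that $\oH_1(G)\cong\Z/4$, generated by $T_v$, and that
\[\oH_2(G)/A(G)\cong\langle\alpha^2\beta^{-3}\rangle\oplus\langle\delta,\kappa\rangle.\]
The first summand is infinite cyclic, and its generator has signature $\pm8$. The second is given by Lemma~\ref{orders}. By Lemma~\ref{tori}, $A(G)$ is a direct summand of order two for $g=3$, and is trivial for $g\ge4$.
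\end{proof}

\subsection{Genus one and two}
We have $\Sp^a_2(\Z)=\mathrm{SL}_2(\Z)$, whose second homology vanishes. The classical theta group $\Sp^q_2(\Z)$ is the amalgam $\Z/4*_{\Z/2}(\Z/2\times\Z)$. In terms of the standard basis $e_i,f_i$, it is generated by $T_{e_1}^2$ and the element $S=T_{e_1+f_1}T_{e_1}^2$ of order four. The Mayer--Vietoris sequence gives $\oH_2\cong\Z/2$.

Now let $g=2$. The mapping class group of a closed genus two surface surjects onto $\Sp_4(\Z)$, and the kernel is generated by separating Dehn twists \cite{Powell}. Its action on the six Weierstrass points identifies $\Sp_4(\F_2)$ with $S_6$. Refinements of Arf invariant $1$ correspond to points, and those of Arf invariant $0$ to partitions into two triples. Let $\Gamma\le G$ be the subgroup that preserves the point, respectively each of the two triples, and let $M$ be its preimage in the mapping class group. So $\Gamma$ has index one, respectively two, in $G$.

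A separating curve also determines a partition into triples, and its stabiliser surjects onto that of the partition. There is therefore one $M$-conjugacy class of separating twists if $\epsilon=1$, and there are two if $\epsilon=0$.

Suppose $\Gamma$ has a presentation whose generators lie in $\mathcal T$ and meet all $n$ classes. Their lifts generate $\tilde\Gamma$, so the relators generate $R(\Gamma)$. If $\oH_1(\Gamma)$ is finite and all but $n+1$ relators hold in $\tilde\Gamma$, Lemma~\ref{sequence} shows that $\oH_2(\Gamma)/A(\Gamma)$ is cyclic. We apply this in both cases.

\smallskip
\emph{Arf invariant $1$.}
Writing curves as $y^2=F(x)$ with $F$ a monic quintic identifies $M$ with the braid group $B_5$ modulo $(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$. The $\sigma_i$ map to transvections, and the braid relations hold in $\tilde G$. So $n=1$, and there are two further relators, of lengths $40$ and $12$. Hence $\oH_2(G)/A(G)$ is cyclic. It contains $\alpha^2\beta^{-3}$, of signature $\pm8$, and Lemma~\ref{tori} gives $\oH_2(G)\cong\Z\oplus\Z/2$.

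\smallskip
\emph{Arf invariant $0$.}
Let $U\subset\C^8$ be the space of pairs $(F,F')$ of binary cubics with $FF'$ square-free. Let $\GL_2(\C)\times\C^\times$ act on it by
\[(A,c)\cdot(F,F')=\big(c\det(A)\,F\circ A^{-1},\ c^{-1}\det(A)\,F'\circ A^{-1}\big).\]
The moduli stack of genus two curves is the quotient of the square-free sextics by $\GL_2(\C)$, acting with the twist $\det^2$ \cite{Vistoli}. So $M$ is the quotient of $\pi_1U$ by the image of $\pi_1(\GL_2(\C)\times\C^\times)=\Z^2$.

The complement of $U$ has three irreducible components, given by the two discriminants and the resultant. By the Zariski--van Kampen theorem, $\pi_1U$ is generated by meridians, with relations stating that one generator is a conjugate of another. Meridians of the first two kinds map to the two $\Gamma$-classes into which $\{T_v\mid v\in\Delta\}$ splits. Those of the third kind map to the class of some $T_w^2$ with $w$ primitive and $q(w)=0$, because the resultant occurs squared in the discriminant of $FF'$. Let $\mathcal T$ consist of these three classes.

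The relations of $\pi_1U$ hold in $\tilde\Gamma$, and four relators remain. Two come from $\Z^2$. The other two are separating twists, in which three roots make two full turns. Their lengths are the winding numbers of the three polynomials, which up to sign are
\[(4,-4,0),\quad(2,2,3),\quad(12,0,0),\quad(4,0,4).\]
Hence $\oH_1(\Gamma)\cong(\Z/4)^2$, with basis the first two classes, and $\oH_2(\Gamma)/A(\Gamma)$ is cyclic. The element $\alpha^2\beta^{-3}$ still has length zero, since $T_b$ is conjugate in $\Gamma$ to $T_v$, and $T_{a\pm2v}$ to $T_a$. So there is a class of signature $8$. The group $G/\Gamma$ exchanges the two basis elements, so $\oH_1(G/\Gamma;\oH_1(\Gamma))=0$. By the Hochschild--Serre spectral sequence, $\oH_2(\Gamma)\to\oH_2(G)$ is onto.

It remains to show that the image of $A(\Gamma)$ in $\oH_2(G)$ lies in a subgroup isomorphic to $(\Z/2)^2$. In view of Lemma~\ref{tori}, consider the classes $\{T_{e_1}^2,x\}$. Let $E\le G$ be the subgroup fixing $e_1$ and $e_2$. As a module over $\GL_2(\Z)\le G$, it is the group of integral quadratic forms in two variables $\xi,\eta$, with $T_{e_1}^2=\xi^2$ and $T_{e_2}^2=\eta^2$. The centraliser of $T_{e_1}^2$ is the product of $\{\pm1\}$ and an extension of $\Sp_2^q(\Z)$ by a Heisenberg group. It is normally generated by $E$, $-1$, and $T_a$ for $a=e_2+f_2$. Since
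\begin{equation}\label{square}
T_{e_1}^2=T_{a+e_1}T_{a-e_1}T_a^{-2},
\end{equation}
the last two elements contribute multiples of $\tau$.

In the coinvariants of $\oH_2(E)=\Lambda^2E$, apply the substitution $\xi\mapsto\xi+\eta$ to $\xi^2\wedge\xi\eta$. This gives $\xi^2\wedge\eta^2=\eta^2\wedge\xi\eta$. Exchanging $\xi$ and $\eta$ shows that this class also equals $\xi^2\wedge\xi\eta$, and that it is killed by $2$. So the image of $A(\Gamma)$ lies in the group generated by $\tau$ and $\tau'=\{T_{e_1}^2,T_{e_2}^2\}$, and $2\tau'=0$.

To separate $\tau'$ from $\tau$, consider $\rho$ in type $(5,0)$, projected to $\mathrm{SO}(32)$. It kills $\beta$, since $\gamma_{a\pm2v}=\gamma_a$. It kills $\alpha$, since $(1+\gamma_v)(1+\gamma_b)/2$ is a unit quaternion of order six. By Proposition~\ref{presentation} and Lemma~\ref{orders}, it descends to $\Sp^q_{10}(\Z)$.

The image of $\Sp^q_4(\Z)$ commutes with $D_{e_i}$ and $D_{f_i}$ for $i\ge3$. It thus acts on $\R^4\otimes\R^8$ through a homomorphism $\Sp^q_4(\Z)\to\mathrm O(4)$. This sends $T_v$ to $\exp(\frac\pi4\gamma_v)$, and by \eqref{square} it sends $T_{e_i}^2$ to $D_{e_i}$. The pullback of $\mathrm{Pin}(4)$ is trivial on $\tau$, since $\gamma_v$ and $\gamma_a$ commute. It is nontrivial on $\tau'$, since the $(-1)$-eigenplanes of $D_{e_1}$ and $D_{e_2}$ meet in a line. As $\tau\ne0$, we conclude that $\oH_2(G)\cong\Z\oplus(\Z/2)^2$.

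\smallskip
In both cases, stabilising to genus three shows that the signature is divisible by $8$. This finishes the proof of Theorem~\ref{A}.

\section{The stable computation}

\subsection{Relation to topological $K$-theory}
Put $X=\BSp^q_\infty(\Z)^+$ and $Y=\BSp_\infty(\Z)^+$. These infinite loop spaces have finitely generated homotopy groups. We use two known results.
\begin{enumerate}[label=(\alph*)]
\item The map $\pi_nX\to\pi_nY$ is an isomorphism for $n\ge4$, and an injection $\Z/24\to\Z/48$ for $n=3$ \cite[Thm\,3 and Sect.\,3.2]{CDH}. For $n=2$ it is an inclusion $\Z\to\Z$ of index two, and for $n=1$ it is $\Z/4\to0$ \cite{KK}.
\item After $2$-completion, $Y$ is the homotopy equaliser of $h,\psi^3h\colon\BU\to\BSp$, where $h$ is quaternionification and $\psi^3$ is the Adams operation. This combines the pullback square for $\Z[\frac12]$ of \cite{BK}, the comparison of $\Z$ with $\Z[\frac12]$ in \cite[Sect.\,3.1]{CDH}, and the description of $\BSp_\infty(\F_3)^+$ in \cite{Friedlander}.
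\end{enumerate}
Until Section~\ref{odd}, all spaces are $2$-completed. Write $X'$ and $Y'$ for the $2$-connected covers.

\begin{lem}\label{splitting}
There is an equivalence of spaces $X\simeq B\Z/4\times\C P^\infty\times X'$.
\end{lem}
\begin{proof}
By \eqref{square}, the element $S$ of order four generates $\oH_1(X)$. This gives a map $B\Z/4\to X$ that is an isomorphism on $\pi_1$.

The difference of the Hopf bundle and its conjugate has trivial quaternionification, so it defines a map $\C P^\infty\to Y$. On $\pi_2$ this hits twice a generator, so its restriction to $S^2$ lifts to a generator of $\pi_2X$. By (a), the fibre of $X\to Y$ has no homotopy above degree two, so the lift extends to $\C P^\infty$. The sum of these two maps and $X'\to X$ is an isomorphism on homotopy groups.
\end{proof}

\subsection{The cohomology of the covers}
By (b), there is a fibration $\Sp\to Y'\to\BSU$, where $\Sp$ is the infinite compact symplectic group. In terms of Chern roots $\xi_j$, define polynomial generators $x_n\in\oH^{2n}(\BU)$ and $p_n\in\oH^{4n}(\BSp)$ by
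\[\prod_j(1-\xi_jt)=\prod_n(1-x_nt^n),\qquad\prod_j(1-\xi_j^2t)=\prod_n(1-h^*p_nt^n).\]
Then $h^*p_n\equiv x_n^2\pmod 2$, and $x_1$ vanishes on $\BSU$. Comparing power sums gives
\[\sum_{d\mid n}d\,(h^*p_d)^{n/d}=\sum_{d\mid2n}d\,x_d^{2n/d}.\]
So if $n$ is a power of two, then on $\BSU$ we have $h^*p_n=2x_{2n}+\sum_mx_{2m}r_m$. Here $m$ runs over the smaller powers of two, including $1$, and the classes $r_m$ have positive degree.

We use normalised cochains with coefficients in the $2$-adic integers $\Z_2$. The first step of the next proof is Quillen's construction for finite fields \cite{Quillen}.

\begin{lem}\label{cochains}
For $n\ge1$ there are a cocycle $P_n$ on $Y'$, pulled back from $\BSU$, and a cochain $E_n$ whose restriction to $\Sp$ represents the suspension of $p_n$, such that
\begin{align*}
[P_n]&=x_{2n},&dE_n&=2(9^n-1)P_n&&\text{if }n\in\{1,2,4,\ldots\},\\
[P_n]&=h^*p_n,&dE_n&=(9^n-1)P_n&&\text{otherwise.}
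\end{align*}
\end{lem}
\begin{proof}
The operation $\psi^3$ multiplies $p_n$ by $9^n$. Let $P_n'$ be any cocycle on $\BSU$ representing $h^*p_n$. The tautological homotopy on the equaliser, corrected by a cochain from the base, yields a cochain $E_n'$ with $dE_n'=(9^n-1)P_n'$ that restricts to the suspension. This settles the second case.

In the first case we argue inductively. Choose cocycles $P_n$ and $R_m$ representing $x_{2n}$ and $r_m$, take $P_n'=2P_n+\sum P_mR_m$, and set
\[E_n=E_n'-\sum_m\frac{9^n-1}{2(9^m-1)}E_mR_m.\]
The coefficients are integers, and the correction vanishes on the fibre.
\end{proof}

Let $\varepsilon_n\in\oH^{4n-1}(Y';\F_2)$ be the class of $E_n$. By the Leray--Hirsch theorem, $\oH^*(Y';\F_2)$ is free over $\F_2[x_2,x_3,\ldots]$ on the square-free monomials in the $\varepsilon_n$. In particular it vanishes in degree five, so $\mathrm{Sq}^2\varepsilon_1=0$ and $\varepsilon_1^2=\mathrm{Sq}^1\mathrm{Sq}^2\varepsilon_1=0$. Also $\mathrm{Sq}^1\varepsilon_1=0$, since $dE_1=16P_1$.

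By (a), $X'$ is the fibre of $\varepsilon_1\colon Y'\to K(\Z/2,3)$. Consider the mod $2$ Serre spectral sequence of $K(\Z/2,2)\to X'\to Y'$. The fibre has cohomology $\F_2[\iota,\iota_1,\iota_2,\ldots]$, where $\iota_1=\mathrm{Sq}^1\iota$ and $\iota_{k+1}=\mathrm{Sq}^{2^k}\iota_k$. The class $\iota$ transgresses to $\varepsilon_1$, so $\iota^2$ and all $\iota_k$ transgress to zero. The fourth page is therefore
\[\oH^*(Y';\F_2)/(\varepsilon_1)\otimes\F_2[\iota_1,\iota_2,\ldots]\otimes\F_2[\iota^2]\otimes\Lambda(\varepsilon_1\iota).\]
The class $\varepsilon_1\iota$ survives for degree reasons, so the spectral sequence collapses at this page.

Choose $y_1\in\oH^3(X';\F_2)$ restricting to $\iota_1$, and put $y_{k+1}=\mathrm{Sq}^{2^k}y_k$. Then $y_k$ has degree $2^k+1$, and $\mathrm{Sq}^1y_{k+1}=y_k^2$. We have proved the following.

\begin{lem}\label{basis}
Let $B\subset\oH^*(X';\F_2)$ be the subalgebra generated by the $y_k$ and the image of $\oH^*(Y';\F_2)$. It is free over $\F_2[x_2,x_3,\ldots,y_1,y_2,\ldots]$ on the square-free monomials in $\varepsilon_2,\varepsilon_3,\ldots$. Moreover, $\oH^*(X';\F_2)$ is a free $B$-module with one generator in each of the degrees $0$, $4k$, and $4k+1$ for $k\ge1$.
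\end{lem}

\begin{lem}\label{generators}
We have $\pi_4X'\cong\oH_4(X')\cong\Z/2$. For $k\ge1$ there are cochains $U_k$ of degree $4k$ and $Z_k$ on $X'$ with $dU_k=N_kZ_k$, whose mod $2$ classes together with $1$ form a $B$-basis.
\end{lem}
\begin{proof}
The fibration over $\BSU$ shows that $\pi_4S^3\cong\pi_4\Sp\cong\pi_4Y'\cong\pi_4X'$, and this group surjects onto $\oH_4(X')$ as $X'$ is $2$-connected. Since $\oH_3(X')\cong\Z/8$ and $\oH^4(X';\F_2)$ has dimension two, $\oH_4(X')$ is nonzero. This proves the first claim.

Let $W$ be the $3$-connected cover of $S^3$. Recall that its reduced homology is $\Z/N_k$ in degree $4k$ and zero otherwise, and that all powers of the nonzero class in $\oH^4(W;\F_2)$ are nonzero. The map $W\to S^3\to\Sp\to Y'$ lifts to $X'$, and the lift is an isomorphism on $\oH_4$. It kills all elements of $B$ of positive degree, because it kills $y_1$ and the map to $Y'$ factors through $S^3$.

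Pick $u\in\oH^4(X';\F_2)$ that is nonzero on $W$. Iterated Pontryagin squares lift $u^{2^j}$ to a class mod $2^{j+1}$, so $u^k$ lifts to a class mod $N_k$. This provides $U_k$ and $Z_k$. On $W$, the cochain $U_k$ represents a generator of $\oH^{4k}(W;\Z/N_k)$, so its Bockstein $Z_k$ generates $\oH^{4k+1}(W;\Z_2)$. Both are thus nonzero mod $2$ on $W$, and hence indecomposable over $B$. The claim follows from Lemma~\ref{basis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(i) at the prime $2$]
A cocycle $P$ of degree $j$ and a cochain $E$ with $dE=mP$ define a map from the dual of $\mathsf D(j,m)$ to the cochains of $X'$, given by the elements $P^k$ and $EP^k$. We obtain maps from the duals of the following complexes.
\begin{itemize}
\item $\mathsf D(4n,m_n)$ for $n\ge2$, by Lemma~\ref{cochains}. Here we use that $9^n-1$ and the denominator of $B_{2n}/4n$ have the same $2$-adic valuation. The mod $2$ classes are $\varepsilon_n$ and $x_{2n}$ if $n$ is a power of two, and $\varepsilon_n$ and $x_n^2$ otherwise.
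\item $\mathsf D(4,24)$. The class $x_2$ is nonzero mod $2$, so it generates $\oH^4(X';\Z_2)\cong\Z/8$. A cochain bounding $24P_1$ is then nonzero mod $2$, so it represents $y_1$.
\item $\mathsf D(2^{k+1}+2,2)$ for $k\ge1$, by lifting $y_{k+1}$ to a cochain. The mod $2$ classes are $y_{k+1}$ and $y_k^2$.
\item $\Z\oplus\Z[2n]$ for $n$ not a power of two, by $1$ and a cocycle representing $x_n$. By binary expansion, the tensor product of these complexes is $\bigotimes_{n\ge2}\mathsf P(4n-2)$.
\item $\mathsf S$, by Lemma~\ref{generators}.
\end{itemize}
Cup products, taken in a fixed order, define a chain map from the tensor product of all these duals to the cochains of $X'$. Mod $2$, the source has zero differential, and by Lemmas~\ref{basis} and~\ref{generators} its basis maps to a basis of $\oH^*(X';\F_2)$. Both sides have finitely generated cohomology in each degree, so the map is a quasi-isomorphism over $\Z_2$. Lemma~\ref{splitting} supplies the remaining factors $\mathsf D(2,4)$ and $\mathsf P(2)$ of $\mathsf C$.
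\end{proof}

\subsection{Odd primes and the Hurewicz map}\label{odd}
Now complete at an odd prime $p$, so that $X\simeq Y$ by (a). By Karoubi's work, in the form of \cite[Sect.\,1.2]{FGV}, the natural maps induce isomorphisms
\[\pi_{4n-2}Y\cong\pi_{4n-2}\BU\oplus\mathrm K_{4n-2}(\Z;\Z_p),\qquad\pi_{4n-1}Y\cong\mathrm K_{4n-1}(\Z;\Z_p),\]
and the other homotopy groups vanish. The group $\mathrm K_{4n-2}(\Z;\Z_p)$ is zero unless $p$ divides the numerator of $\zeta(1-2n)$, which forces $p$ to be irregular and $n\ge6$. If $r$ is a prime that generates $(\Z/p^2)^\times$, then reduction mod $r$ identifies $\mathrm K_{4n-1}(\Z;\Z_p)$ with $\mathrm K_{4n-1}(\F_r;\Z_p)$ (see \cite[Ch.\,VI]{Weibel}).

Let $\BU^-$ be the factor of $\BU$ that carries the homotopy groups in degrees $4n-2$. It follows that
\[X\longrightarrow\BU^-\times\mathrm{BGL}_\infty(\F_r)^+\]
is an equivalence if $p$ is regular, and is $22$-connected for every odd $p$. The first factor has the homology of $\bigotimes_n\mathsf P(4n-2)$. By \cite[Thm\,1]{Quillen}, the mod $p$ cohomology of the second has a basis of monomials in classes $c_j$ and $e_j$ with $(p-1)\mid j$, square-free in the $e_j$. Here $c_j$ is a Chern class and $e_j$ is the reduction of a cochain bounding $(r^j-1)c_j$. The cup product argument above shows that this factor has the homology of $\bigotimes_n\mathsf D(4n,r^{2n}-1)$. The numbers $r^{2n}-1$ and $m_n$ have the same $p$-adic valuation, and the other factors of $\mathsf C$ have no reduced homology at $p$. This proves part (i), where the examples follow from the K\"unneth theorem.

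For part (ii), work first at $2$. The Hurewicz map of $X'$ is an isomorphism in degrees three and four, so Lemma~\ref{splitting} gives split injectivity for $*\le4$. At odd primes, the only group to consider above degree two is $\pi_3X\otimes\Z_3\cong\Z/3$, and this is the lowest homotopy group of the second factor above.

Next, $\psi^3$ acts trivially on $\pi_6\BSp\cong\Z/2$, so $\pi_5X\cong\pi_5\Sp\cong\Z/2$. This group is generated by a multiple of the Hopf map $\eta$, so its Hurewicz image vanishes. Finally, $B\Z/4\times\C P^\infty$ has nonzero homology in every degree but no homotopy above degree two. By Lemma~\ref{splitting}, the Hurewicz map is therefore not surjective for any $*\ge3$. This finishes the proof of Theorem~\ref{B}.

\end{document}
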